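\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dotp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\muh}{\mu_h}
\newcommand{\lh}{L_h}
\newcommand{\lj}{L_{\nabla c}}
\newcommand{\gnp}{\texttt{GNP}}
\newcommand{\cgnp}{\texttt{CGNP}}
\newcommand{\corr}{\texttt{Correct}}

\begin{document}

\title{A Gauss-Newton subgradient method that converges linearly without rank assumptions}
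\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider composite functions $h\circ c$ in which $h$ is sharp on the image of a smooth mapping $c$. Existing linear rates for preconditioned subgradient methods require the Jacobian of $c$ to have constant rank or to satisfy an alignment condition. We remove these requirements for every analytic or semialgebraic $c$, provided the minimizer of $h$ on the image is isolated or generic. The method adds Levenberg-Marquardt corrections, which do not call $h$, to the Gauss-Newton-Polyak step. Its rate per subgradient is arbitrarily close to the optimal rate for sharp convex problems. We determine the optimal order of the number of corrections, and we show that the restriction on the minimizer cannot be dropped.
\end{abstract}

\section{Introduction}

This paper concerns subgradient methods for the problem
\begin{equation}\label{eq:composite}
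\min_{x\in\RR^d}\; f(x):=h(c(x)),
\end{equation}
where $h\colon\RR^m\to\RR$ is locally Lipschitz and $c\colon\RR^d\to\RR^m$ is smooth. Fix a minimizer $x_\star$ with value $h^\ast$, and let $\cZ_\ast$ denote the images of the nearby minimizers. We assume that $h$ is \emph{sharp on the image of $c$}:
$$
h(c(x))-h^\ast\ge\muh\dist(c(x),\cZ_\ast)\qquad\text{for all $x$ near $x_\star$.}
$$
If $h$ is convex and $\lh$-Lipschitz and $c$ is the identity, Polyak's method~\cite{Polyak} shrinks the distance to $\cZ_\ast$ by the factor $(1-\muh^2/\lh^2)^{1/2}$ per subgradient. This factor is minimax optimal among methods that move in the span of past subgradients~\cite{Wang}. We ask for which mappings $c$ it remains attainable.

Davis and Jiang~\cite{DJ} introduced the Gauss-Newton-Polyak method (\gnp). They proved that it reaches accuracy $\varepsilon$ with $O((\lh/\muh)^2\log(1/\varepsilon))$ subgradients when $\nabla c$ has constant rank near $x_\star$. Constant rank fails in overparameterized models. D\'iaz, Jiang, and Labassi~\cite{DJL} therefore damped the Gauss-Newton system, and proved linear convergence for convex $h$ with a unique minimizer on the image under a condition called \emph{weak alignment}. To our knowledge theirs is the most general result available. It covers overparameterized matrix factorizations, with stepsize and damping tuned to constants of $c$. However, weak alignment already fails for $c(x)=x^3$ at the origin. It also fails for the tensor mapping $c(X)=\sum_ix_i^{\otimes n}$, $n\ge3$, when the model has a superfluous zero column (Section~\ref{sec:tensor}).

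To see how such conditions can be avoided, suppose that $\cZ_\ast=\{z_\star\}$, and let $y$ be the result of a subgradient step from $c(x)$. We must return from $y$ to the image of $c$ without moving away from $z_\star$. The image may be very singular, and projecting onto it is a hard global problem. Suppose instead that we find any nearby \emph{stationary point} $u$ of $\|y-c(\cdot)\|^2$. Then $y-c(u)$ is orthogonal to the range of $\nabla c(u)$. When $c$ is analytic, this range nearly contains $c(u)-z_\star$, however degenerate the Jacobian is. The triangle with vertices $y$, $c(u)$, $z_\star$ thus has a nearly right angle at $c(u)$, so $c(u)$ is essentially no farther from $z_\star$ than $y$ is. A local least squares solver is therefore enough.

The resulting method, \emph{Corrected Gauss-Newton-Polyak} (\cgnp), forms the same target $y$ as \gnp{} and approaches it by Levenberg-Marquardt steps. Our main result (Theorems~\ref{thm:auto} and~\ref{thm:main}) is the following.
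\begin{quote}
For every analytic $c$, if $c(x_\star)$ is an isolated or a generic point of $\cZ_\ast$, then near $x_\star$ each subgradient shrinks $\dist(c(x_t),\cZ_\ast)$ by a factor arbitrarily close to $(1-\muh^2/\lh^2)^{1/2}$.
\end{quote}
The assumptions on $h$ are those of~\cite{DJ}, and the default version of the method needs no input besides $x_0$ and $h^\ast$. Under constant rank it makes exactly one correction step per iteration, so the guarantee of~\cite{DJ} is recovered with a better constant. Under weak alignment, a tuned version makes a bounded number. In general $c$ has an exponent $\alpha\in(0,1/2]$, and when $\alpha<1/2$ the tuned version makes $O(\varepsilon^{-(1-2\alpha)})$ correction steps in total. Section~\ref{sec:unknown} gives a variant that does not use $h^\ast$.

One would like to delete the rank assumption from~\cite{DJ} and change nothing else, keeping one Jacobian per iteration and allowing every minimizer. Section~\ref{sec:limits} shows that this is impossible for deterministic first-order methods, on both counts. In high dimension, order $\varepsilon^{-(1-2\alpha)}$ Jacobians are necessary. At a nongeneric minimizer of a problem with quadratic $c$ and $\lh/\muh\le8$, halving the error can take arbitrarily many subgradients. The first obstruction is due to the dimension: for each fixed analytic $c$, the correction can be computed from higher derivatives in $O(\log\log(1/\varepsilon))$ arithmetic operations (Proposition~\ref{prop:fixed}). That procedure is not practical, and we do not know whether a bounded number of linear solves suffices for each fixed $c$. Unlike~\cite{DJ,DJL}, we do not compute the radius of convergence.

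We close with the sources of our tools. The projected subgradient and the aiming lemma come from~\cite{DJ}. Damping proportional to the error, and the word alignment, come from~\cite{DJL}. The inner loop and its descent estimate are a form of Nesterov's modified Gauss-Newton method~\cite{Nesterov,YG}. Gauss-Newton steps serve as inexact projections in~\cite{DL}, under injectivity of the Jacobian, and counting two oracles separately is the theme of gradient sliding~\cite{Lan}. Our use of curve selection is modeled on the proofs of {\L}ojasiewicz-type inequalities and of the semismoothness of tame functions~\cite{BDL}. The lower bound on Jacobians adapts the chain of~\cite{CDHS}. Closely related lower bounds for gradient-dominated functions and nonlinear systems are in~\cite{MKT,YG}; we include a proof because we need analytic instances satisfying our assumptions.

\subsection{Notation and basic constructions.}

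Norms are Euclidean for vectors and operator norms for Jacobians. We write $B_R(x)$ for an open ball, $P_{\cZ}$ for the nearest-point projection onto $\cZ$, and $\partial h$ for the Clarke subdifferential. An \emph{oracle call} returns the value and one subgradient of $h$ at a point.

\paragraph{Subanalytic sets.} A mapping is \emph{globally subanalytic} if its graph is a globally subanalytic set. Examples are semialgebraic mappings, and restrictions to a closed ball of mappings that are analytic near the ball. We use three facts~\cite{BM,DM}.
\begin{enumerate}
\item Sets and functions defined from globally subanalytic ones by first-order formulas, such as derivatives, infima, and suprema, are globally subanalytic.
\item (Curve selection.) If $\bar y$ is in the closure of a globally subanalytic set $S$, there is an analytic curve with $y(0)=\bar y$ and $y(t)\in S$ for all small $t>0$.
\item If $\omega\colon(0,1)\to\RR$ is globally subanalytic and tends to $0$ at $0$, then there are $K,\beta>0$ with $\omega(a)\le Ka^\beta$ for all small $a$.
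\end{enumerate}

\section{Assumptions}

Let $U$ be a closed ball containing the minimizer $x_\star$ in its interior. Throughout, $c$ is $C^1$ on a neighborhood of $U$, and $c$ and $\nabla c$ are Lipschitz on $U$ with constants $L_c$ and $\lj$. We set
$$
z_\star:=c(x_\star),\qquad \cZ_\ast:=\argmin_{z\in c(U)}h(z).
$$
The set $\cZ_\ast$ is compact. Our analysis uses one property of $c$, which we will show is typically automatic.

\begin{assumption}[Alignment of order $\alpha$]\label{as:align}
There is $\alpha\in(0,1/2]$ with the following property. For every $\eta>0$ there is $C\ge1$ such that, for all $x$ near $x_\star$ and all $\hat z\in\cZ_\ast$ near $z_\star$, the vector $e:=c(x)-\hat z$ admits $w\in\RR^d$ with
$$
\|e-\nabla c(x)w\|\le\eta\|e\|\qquad\text{and}\qquad\|w\|\le C\|e\|^{\alpha}.
$$
\end{assumption}

The hypotheses of earlier work both give $\alpha=1/2$. Suppose first that $c$ is $C^2$ with Jacobian of constant rank and that $U$ is small. Then $c(U)$ lies in a $C^2$ manifold with tangent spaces $\range\nabla c(x)$. Hence $w=\nabla c(x)^\dag e$ has norm $O(\|e\|)$ and leaves a residual $O(\|e\|^2)$, as in~\cite[Lemma 2.2]{DJ}. Weak alignment~\cite{DJL} concerns the case $\cZ_\ast=\{z_\star\}$. It asks that $e$ be within $\eta\|e\|$ of the span of the left singular vectors of $\nabla c(x)$ whose singular values satisfy $\sigma^2\ge s_\eta\|e\|$, for some $s_\eta>0$. Inverting $\nabla c(x)$ on that span gives $\|w\|\le(\|e\|/s_\eta)^{1/2}$.

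The next theorem shows that some exponent is available with no hypothesis on the Jacobian.

\begin{thm}[Alignment is automatic]\label{thm:auto}
Suppose that the restriction of $c$ to $U$ is globally subanalytic. Then there is a relatively open and dense set $\cZ^\circ\subseteq\cZ_\ast$ such that Assumption~\ref{as:align} holds at every minimizer $x_\star$ in the interior of $U$ with $c(x_\star)\in\cZ^\circ$. In particular, it holds whenever $c(x_\star)$ is an isolated point of $\cZ_\ast$.
\end{thm}
\begin{proof}
Fix $\hat z\in\RR^m$ and write $e(x)=c(x)-\hat z$. For $x\in U$ with $e(x)\ne0$, and for $a>0$, define
$$
\chi(x):=\min_w\left\{\|w\|+\frac{\|e(x)-\nabla c(x)w\|}{\|e(x)\|}\right\},\qquad
\omega(a):=\sup\{\chi(x)\colon x\in U,\ 0<\|e(x)\|\le a\},
$$
with $\sup\emptyset=0$. Both functions are globally subanalytic and take values in $[0,1]$.

We claim that $\omega(a)\to0$ as $a\to0$. If not, there is $\epsilon>0$ such that the set
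$$
S:=\{(x,e(x))\colon x\in U,\ e(x)\ne0,\ \chi(x)>\epsilon\}
$$
has a point $(\bar x,0)$ in its closure. Select an analytic curve $(x(t),y(t))$ that starts at this point and lies in $S$ for small $t>0$. Write $y(t)=t^jb+O(t^{j+1})$ with $b\ne0$ and $j\ge1$. The chain rule gives $\nabla c(x(t))x'(t)=y'(t)$. Thus $w=tx'(t)/j$ satisfies
$$
\|w\|=O(t)\qquad\text{and}\qquad y(t)-\nabla c(x(t))w=O(t^{j+1}).
$$
Hence $\chi(x(t))=O(t)$, a contradiction. It follows that $\omega(a)\le Ka^\beta$ on some interval $(0,\bar a]$ with $\bar a<1$.

For an integer $k\ge2$, let $Z_k$ consist of those $\hat z$ for which every $x\in U$ admits $w$ with
\begin{equation}\label{eq:Zk}
\|w\|\le k\|e(x)\|^{1/k}\qquad\text{and}\qquad\|e(x)-\nabla c(x)w\|\le k\|e(x)\|^{1+1/k}.
\end{equation}
Every $\hat z$ belongs to $Z_k$ for large $k$: use the minimizer defining $\chi(x)$ when $0<\|e(x)\|\le\bar a$, and $w=0$ otherwise. Each $Z_k$ is closed, because for fixed $x$ condition~\eqref{eq:Zk} bounds $w$ and passes to limits. By Baire's theorem, the union $\cZ^\circ$ of the interiors of the sets $Z_k\cap\cZ_\ast$ relative to $\cZ_\ast$ is dense in $\cZ_\ast$. If $z_\star$ lies in the $k$th interior, then~\eqref{eq:Zk} gives Assumption~\ref{as:align} with $\alpha=1/k$. Finally, a dense set contains every isolated point.
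\end{proof}

Our two assumptions on $h$ are taken from~\cite{DJ}.

\begin{assumption}[Sharpness on the image]\label{as:sharp}
There is $\muh>0$ such that $f(x)-h^\ast\ge\muh\dist(c(x),\cZ_\ast)$ for all $x$ near $x_\star$.
\end{assumption}

\begin{assumption}[$(b_\le)$-regularity]\label{as:b}
For every $\eta>0$, all $x$ near $x_\star$, and all $\hat z\in\cZ_\ast$ near $z_\star$,
$$
f(x)+\dotp{v,\hat z-c(x)}-h^\ast\le\eta\|\hat z-c(x)\|\qquad\text{for all }v\in\partial h(c(x)).
$$
\end{assumption}

Assumption~\ref{as:b} holds if $h$ is convex or weakly convex. It also holds if $h$ is semialgebraic and $z_\star$ is isolated in $\cZ_\ast$~\cite{BDL}. Lastly, we fix a constant $\lh\ge\muh$ such that
$$
\|P_{\range\nabla c(x)}v\|\le\lh\qquad\text{for all $x$ near $x_\star$ and }v\in\partial h(c(x)),
$$
and we set $\kappa:=\lh/\muh$. A local Lipschitz constant of $h$ gives such a bound, but a restricted constant as in~\cite{DJL} can be much smaller.

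\section{Linear convergence with known optimal value}

The method \cgnp{} is Algorithm~\ref{alg:cgnp}. It calls the routine \corr{} of Algorithm~\ref{alg:corr}, which depends on a damping factor $\Lambda=\Lambda(s)$ and a tolerance $\nu=\nu(s)$. Each step of \corr{} costs one evaluation of $(c,\nabla c)$ and one linear solve. A single undamped step would reproduce \gnp.

\begin{algorithm}[H]
\caption{$\cgnp(x_0)$}\label{alg:cgnp}
\begin{algorithmic}[1]
\For{$t=0,1,\dots$}
\State {\bf Choose:} $v_t\in\partial h(c(x_t))$ and set $g_t=P_{\range\nabla c(x_t)}v_t$;
\State {\bf Stop} if $f(x_t)=h^\ast$; otherwise set $s_t=(f(x_t)-h^\ast)/\|g_t\|$;
\State {\bf Update:} $x_{t+1}=\corr\big(x_t,\;c(x_t)-s_tg_t/\|g_t\|\big)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\corr(x,y)$}\label{alg:corr}
\begin{algorithmic}[1]
\State {\bf Set:} $u_0=x$ and $s=\|y-c(x)\|$.
\For{$k=0,1,\dots$}
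\State $w_k=(J_k^TJ_k+\Lambda sI)^{-1}J_k^T(y-c(u_k))$, where $J_k=\nabla c(u_k)$;
\State $u_{k+1}=u_k+w_k$;
\State \Return $u_{k+1}$ if $\|w_k\|\le\nu$.
\EndFor
\end{algorithmic}
\end{algorithm}

Fix any $\xi\in(0,1/4]$. Let $C$ be the constant of Assumption~\ref{as:align} for $\eta:=\xi/(24\kappa)$, and define
$$
q:=\left(1-\frac{1-3\xi}{\kappa^2}\right)^{1/2},\qquad\theta:=\frac{\xi}{24C\sqrt\kappa},\qquad\ell(s):=\log(3+1/s).
$$
We consider two rules for the parameters:
\begin{align*}
&\text{default rule:}&&\Lambda=\ell(s),&&\nu=s\,\ell(s);\\
&\text{tuned rule:}&&\Lambda=\max\{1,\lj\},&&\nu=\theta s^{1-\alpha}/\Lambda.
\end{align*}
The default rule involves no constant of the problem. For all small $s$, both rules satisfy
\begin{equation}\label{eq:rule}
\Lambda\ge\max\{1,\lj\}\qquad\text{and}\qquad s\,\ell(s)^2\le\Lambda\nu\le\theta s^{1-\alpha}.
\end{equation}

\begin{thm}[Convergence of \cgnp]\label{thm:main}
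Let Assumptions~\ref{as:align}--\ref{as:b} hold, and use either rule. There is $\delta>0$ such that if $\|x_0-x_\star\|\le\delta$, the iterates converge to a minimizer, and $a_t:=\dist(c(x_t),\cZ_\ast)$ satisfies
$$
a_{t+1}\le qa_t\qquad\text{and}\qquad f(x_t)-h^\ast\le2\lh a_t.
$$
In particular, for $0<\varepsilon<f(x_0)-h^\ast$, the first index $T$ with $f(x_T)-h^\ast\le\varepsilon$ satisfies
$$
T\le\left\lceil\frac{2\kappa^2}{1-3\xi}\log\frac{2\lh a_0}{\varepsilon}\right\rceil.
$$
The total number $N$ of steps of \corr{} used to compute $x_T$ is bounded as follows.
\begin{enumerate}
\item If $\nabla c$ has constant rank near $x_\star$, then $N=T$.
\item Under the tuned rule, $N\le(1+2\Lambda/\theta^2)T$ if $\alpha=1/2$, and $N\le T+O(\varepsilon^{-(1-2\alpha)})$ if $\alpha<1/2$.
\item Under the default rule, $N\le T+O(1/\varepsilon)$.
\end{enumerate}
\end{thm}

Apart from Item 1, which also uses the smallest nonzero singular value of $\nabla c$, the radius $\delta$ and the implied constants depend only on $\xi$ and on the constants and neighborhoods in Section 2. They do not otherwise depend on $d$ or $m$. Combining the theorem with Theorem~\ref{thm:auto} gives a statement whose only quantitative hypothesis is sharpness.

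\begin{cor}\label{cor:main}
Let $c$ be analytic, or semialgebraic with locally Lipschitz Jacobian. Let $h$ be convex, or semialgebraic and locally Lipschitz. If $f(x)-f(x_\star)\ge\muh\|c(x)-c(x_\star)\|$ near $x_\star$, then the conclusions of Theorem~\ref{thm:main} hold.
\end{cor}

Indeed, $\cZ_\ast=\{z_\star\}$ for a small ball $U$, so Assumptions~\ref{as:align} and~\ref{as:b} are automatic.

\subsection{Proof of Theorem~\ref{thm:main}}

We analyze the subgradient step and the correction separately. For a point $x$ and $v\in\partial h(c(x))$, write
$$
z:=c(x),\qquad\hat z\in P_{\cZ_\ast}(z),\qquad a:=\|z-\hat z\|,\qquad\Delta:=f(x)-h^\ast,\qquad g:=P_{\range\nabla c(x)}v.
$$
Since $\|\hat z-z_\star\|\le2L_c\|x-x_\star\|$, the point $\hat z$ is near $z_\star$ whenever $x$ is near $x_\star$.

\begin{lem}[Aiming]\label{lem:aim}
For all $x$ near $x_\star$, we have $\dotp{g,z-\hat z}\ge(1-\xi)\Delta$. Consequently $\Delta\le2\lh a$. If $\Delta>0$, then $g\ne0$ and $a/\kappa\le\Delta/\|g\|\le2a$.
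\end{lem}
\begin{proof}
Assumption~\ref{as:b} gives $\dotp{v,z-\hat z}\ge\Delta-\xi\muh a/2$. Let $\bar L>0$ bound the subgradients of $h$ near $z_\star$, and take $w$ from Assumption~\ref{as:align} with tolerance $\xi\muh/(2\bar L)$. Since $v-g$ is orthogonal to $\range\nabla c(x)$,
$$
\dotp{v-g,z-\hat z}=\dotp{v-g,z-\hat z-\nabla c(x)w}\le\xi\muh a/2.
$$
Subtracting and using $\muh a\le\Delta$ proves the first claim. The others follow from $\muh a\le\Delta\le2\|g\|a$ and $\|g\|\le\lh$.
\end{proof}

The next lemma shows that \corr{} returns a nearby point that is almost stationary.

\begin{lem}[Inner loop]\label{lem:inner}
Let $s=\|y-c(x)\|>0$ and $\Lambda\ge\lj$. Suppose that $U$ contains the closed ball of radius $\nu+2s/(\Lambda\nu)$ around $x$. Then $\corr(x,y)$ stops within $1+2s/(\Lambda\nu^2)$ steps, and its output $x_+$ admits $p\in\RR^m$ with
\begin{equation}\label{eq:cert}
\begin{aligned}
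\|x_+-x\|&\le\nu+2s/(\Lambda\nu),&\|p\|&\le s,\\
\|y-c(x_+)-p\|&\le\Lambda\nu^2/2,&\qquad\|\nabla c(x_+)^Tp\|&\le2\Lambda\nu s.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Set $r_k=y-c(u_k)$ and $p_k=r_k-J_kw_k$. The definition of $w_k$ says that $J_k^Tp_k=\Lambda sw_k$, so
$$
\|r_k\|^2-\|p_k\|^2=2\Lambda s\|w_k\|^2+\|J_kw_k\|^2.
$$
Whenever $\|r_k\|\le s$, this implies
\begin{equation}\label{eq:model}
\|p_k\|\le\|r_k\|-\Lambda\|w_k\|^2.
\end{equation}
We show by induction that every iterate $u_k$ lies in the ball and satisfies
\begin{equation}\label{eq:descent}
\|r_k\|+\frac\Lambda2\sum_{j<k}\|w_j\|^2\le s.
\end{equation}
This is clear for $k=0$. Suppose that it holds for $k$ and that the loop has not stopped, so $\|w_j\|>\nu$ for $j<k$. By~\eqref{eq:model} and~\eqref{eq:descent}, we have $\sum_{j\le k}\|w_j\|^2\le2s/\Lambda$. Therefore
$$
\|u_{k+1}-x\|\le\nu+\frac1\nu\sum_{j\le k}\|w_j\|^2\le\nu+\frac{2s}{\Lambda\nu}.
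$$
Since $u_k,u_{k+1}\in U$, we get $\|r_{k+1}-p_k\|\le\Lambda\|w_k\|^2/2$. Together with~\eqref{eq:model}, this proves~\eqref{eq:descent} for $k+1$.

By~\eqref{eq:descent}, at most $2s/(\Lambda\nu^2)$ steps are longer than $\nu$. At the last step take $p=p_k$. Three of the bounds in~\eqref{eq:cert} have been shown, and the fourth is
$$
\|\nabla c(x_+)^Tp\|\le\|J_k^Tp_k\|+\lj\|w_k\|s\le2\Lambda\nu s.\qedhere
$$
\end{proof}

Now choose $R>0$ so small that $B_{2R}(x_\star)\subseteq U$ and, for every $x\in B_R(x_\star)$, the following hold: Lemma~\ref{lem:aim} applies at $x$, and Assumption~\ref{as:align} applies with constants $\eta,C$ to $\hat z$ and to every point of $B_{2R}(x_\star)$. Define the increasing function
$$
\varrho(s):=\sqrt s+2/\ell(s)^2.
$$
Choose $\bar s\in(0,1]$ such that~\eqref{eq:rule} holds on $(0,\bar s]$ and $\varrho(\bar s)\le R$. For $s\le\bar s$, the bounds $\Lambda\ge1$ and $\alpha\le1/2$ give
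\begin{equation}\label{eq:small}
\nu+\frac{2s}{\Lambda\nu}\le\varrho(s)\qquad\text{and}\qquad\Lambda\nu^2\le(\Lambda\nu)^2\le\theta^2s.
\end{equation}
In particular, Lemma~\ref{lem:inner} applies when $x\in B_R(x_\star)$ and $s\le\bar s$. The key lemma says that any point satisfying~\eqref{eq:cert} is almost as good as a projection onto a convex set.

\begin{lem}[Almost stationary points suffice]\label{lem:proj}
Let $x\in B_R(x_\star)$, $s=\|y-z\|\in(0,\bar s]$, and $a\le\kappa s$. If $x_+$ satisfies~\eqref{eq:cert}, then
$$
\|x_+-x\|\le\varrho(s)\qquad\text{and}\qquad\|c(x_+)-\hat z\|^2\le\|y-\hat z\|^2+\xi s^2.
$$
\end{lem}
\begin{proof}
The first bound follows from~\eqref{eq:small}, and it places $x_+$ in $B_{2R}(x_\star)$. Set $r=y-c(x_+)$ and $e=c(x_+)-\hat z$. Then $\|r\|\le2s$, so $\|e\|\le\|r\|+s+a\le4\kappa s$. Take $w$ from Assumption~\ref{as:align} for the pair $(x_+,\hat z)$, and decompose
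$$
\dotp{r,e}=\dotp{\nabla c(x_+)^Tp,w}+\dotp{p,e-\nabla c(x_+)w}+\dotp{r-p,e}.
$$
By~\eqref{eq:rule}, \eqref{eq:cert}, and~\eqref{eq:small},
$$
|\dotp{r,e}|\le2\theta s^{2-\alpha}C(4\kappa s)^\alpha+4\eta\kappa s^2+2\theta^2\kappa s^2\le\left(4\theta C\sqrt\kappa+4\eta\kappa+2\theta^2\kappa\right)s^2\le\frac\xi2s^2.
$$
The claim follows from $\|y-\hat z\|^2=\|r+e\|^2\ge\|e\|^2+2\dotp{r,e}$.
\end{proof}

\begin{lem}[One step improvement]\label{lem:step}
If $x_t\in B_R(x_\star)$ and $0<2a_t\le\bar s$, then $a_{t+1}\le qa_t$ and $\|x_{t+1}-x_t\|\le\varrho(2a_t)$.
\end{lem}
\begin{proof}
Drop the index $t$, so that $s=\Delta/\|g\|$ and $y=z-sg/\|g\|$. By Lemma~\ref{lem:aim}, we have $a/\kappa\le s\le2a$ and
$$
\|y-\hat z\|^2=a^2-\frac{2s}{\|g\|}\dotp{g,z-\hat z}+s^2\le a^2-(1-2\xi)s^2.
$$
Lemma~\ref{lem:proj} gives the bound on the step, as well as $a_{t+1}^2\le a^2-(1-3\xi)s^2\le q^2a^2$.
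\end{proof}

It remains to keep the iterates near $x_\star$. The series $\sum_{t\ge0}\varrho(bq^t)$ converges for every $b>0$, because $\ell(bq^t)$ grows linearly in $t$. By dominated convergence its sum tends to $0$ as $b\to0$. Choose $\delta>0$ with
\begin{equation}\label{eq:delta}
2L_c\delta\le\bar s\qquad\text{and}\qquad\delta+\sum_{t\ge0}\varrho(2L_c\delta q^t)<R.
\end{equation}
Since $a_0\le L_c\delta$, induction with Lemma~\ref{lem:step} shows that every iterate lies in $B_R(x_\star)$ and that $a_{t+1}\le qa_t$. The steps are summable, so the iterates converge. Lemma~\ref{lem:aim} gives $f(x_t)-h^\ast\le2\lh a_t$, so the limit is a minimizer. The bound on $T$ follows from $\log(1/q)\ge(1-3\xi)/(2\kappa^2)$.

Finally we count the steps of \corr. Under constant rank, the nonzero singular values of $\nabla c$ are at least some $\sigma>0$ near $x_\star$, so $\|w_0\|\le s/\sigma$. Both rules have $\nu/s\to\infty$ as $s\to0$. Hence the loop stops after one step if $\delta$ is small, which proves Item 1. In general $a_{T-1}>\varepsilon/(2\lh)$, and therefore
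\begin{equation}\label{eq:slower}
s_t\ge\frac{a_t}{\kappa}\ge q^{-(T-1-t)}\frac{\varepsilon}{2\kappa\lh}\qquad\text{for }t<T.
\end{equation}
By Lemma~\ref{lem:inner}, iteration $t$ takes at most $1+2\Lambda\theta^{-2}s_t^{-(1-2\alpha)}$ steps under the tuned rule, and at most $1+2/s_t$ under the default rule. Summing over $t<T$ proves Items 2 and 3, and with them the theorem.

\subsection{The cost for a fixed analytic mapping}

The proof of the rate used only~\eqref{eq:rule} and~\eqref{eq:cert}, so \corr{} may be replaced by any routine that achieves~\eqref{eq:cert}. We combine this with a theorem of Renegar~\cite{Renegar}. Consider a system of real polynomial equations and inequalities whose size, degree, and number of variables are fixed. If it has a solution in the unit ball, then a point within distance $\epsilon<1$ of a solution can be computed with $O(\log\log(3+1/\epsilon))$ operations in the real number model.

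\begin{prop}\label{prop:fixed}
In the setting of Theorem~\ref{thm:main}, let $c$ be analytic near $U$ and fix an integer $k>2/\alpha$. The rate and the bound on $T$ remain valid when \corr{} is replaced by a routine that uses one evaluation of the derivatives of $c$ up to order $k$ and, given $y$, $s$, and $\nu$, only $O(\log\log(1/\varepsilon))$ arithmetic operations. The implied constant depends on $d$, $m$, and $k$.
\end{prop}
\begin{proof}
Let $\beta=2/k<\alpha$, $\Lambda=\max\{1,\lj\}$, and $\nu=s^{1-\beta}$. Then~\eqref{eq:rule} holds for small $s$. Let $\tilde c$ be the Taylor polynomial of $c$ of degree $k$ at $x$, and set
$$
\varphi(u):=\|y-\tilde c(u)\|^2+\Lambda^2\nu^2\|u-x\|^2.
$$
The system $\nabla\varphi(u)=0$, $\varphi(u)\le s^2$ is solved by any global minimizer of $\varphi$. For any solution $u$, the vector $p=y-\tilde c(u)$ satisfies
$$
\|u-x\|\le\frac{s}{\Lambda\nu}\le s^\beta,\qquad\|p\|\le s,\qquad\|\nabla\tilde c(u)^Tp\|=\Lambda^2\nu^2\|u-x\|\le\Lambda\nu s.
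$$
Use Renegar's algorithm in the variable $u-x$ to compute $x_+$ within $s^2$ of a solution $u$. Since $k\beta=2$, both $c(x_+)-\tilde c(u)$ and $\nabla c(x_+)-\nabla\tilde c(u)$ are $O(s^2)=o(\nu^2)$. Thus~\eqref{eq:cert} holds for small $s$. The operation count follows from~\eqref{eq:slower}.
\end{proof}

\section{Linear convergence with unknown optimal value}\label{sec:unknown}

The restarted method of~\cite{DJ} uses a lower bound on $h^\ast$ and needs order $\log^2(1/\varepsilon)$ oracle calls. As in~\cite{Goffin,DJL}, geometrically decaying steps avoid both, at the price of knowing upper bounds on $\kappa$ and $a_0$. Enlarging $\lh$ if necessary, we assume that $\kappa\ge\sqrt2$. We modify line 3 of Algorithm~\ref{alg:cgnp} to stop if $g_t=0$, and otherwise to set $s_t=bq^t/\kappa$.

\begin{thm}
Let Assumptions~\ref{as:align}--\ref{as:b} hold, and use either rule. There is $\delta>0$ such that if $\|x_0-x_\star\|\le\delta$, $b\in(0,\delta]$, and $a_0\le b$, then the modified method satisfies
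$$
a_t\le bq^t\qquad\text{and}\qquad f(x_t)-h^\ast\le2\lh bq^t.
$$
\end{thm}
\begin{proof}
Suppose that $x_t\in B_R(x_\star)$, $s_t\le\bar s$, and $a_t\le bq^t=\kappa s_t$. If $g_t=0$, then $x_t$ is a minimizer by Lemma~\ref{lem:aim}. Otherwise the same lemma gives, with indices dropped,
$$
\|y-\hat z\|^2\le a^2-2(1-\xi)\frac{sa}{\kappa}+s^2\le\max\{1,\ \kappa^2-1+2\xi\}\,s^2.
$$
The second inequality holds because the middle expression is convex in $a\in[0,\kappa s]$. Since $\kappa^2\ge2$, Lemma~\ref{lem:proj} yields $a_{t+1}^2\le(\kappa^2-1+3\xi)s_t^2=(bq^{t+1})^2$, as well as $\|x_{t+1}-x_t\|\le\varrho(\delta q^t)$. Choosing $\delta$ as in~\eqref{eq:delta}, with $1$ in place of $2L_c$, closes the induction.
\end{proof}

\section{Two obstructions}\label{sec:limits}

Theorem~\ref{thm:main} may use many Jacobians per subgradient, and Theorem~\ref{thm:auto} excludes some minimizers. We now show that neither limitation is an artifact. Both proofs use the resisting oracle technique~\cite{NY}.

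\subsection{The number of Jacobians}

The first result shows that the exponent in Item 2 of Theorem~\ref{thm:main} is optimal. All constants of the instance are absolute, so the upper bound applies uniformly in $\varepsilon$.

\begin{thm}\label{thm:lowerc}
Let $\alpha\in(0,1/2)$, $\varepsilon\in(0,1)$, and $T=\lfloor\varepsilon^{-(1-2\alpha)}\rfloor$. Let $h=|\cdot|$, so that $\muh=\lh=1$. For every deterministic method that starts at $0$ and evaluates $(c,\nabla c)$ at most $T$ times, there is an analytic $c\colon\RR^{3T+1}\to\RR$ with $h^\ast=0$ such that:
\begin{enumerate}
\item $\lj=7$, and some minimizer satisfies $\|x_\star\|=\sqrt{30\varepsilon}$;
\item Assumption~\ref{as:align} holds on the ball of radius $1/2$ around $x_\star$, with $C=2\cdot10^5$ for all $\eta$;
\item the output $x_T$ of the method satisfies $f(x_T)>\varepsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $n=2T$ and $\zeta_0=0$. For $\zeta\in\RR^n$, define
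$$
F(\zeta):=\sum_{i=1}^n\left[\frac12(\zeta_i-\zeta_{i-1})^2+\psi(\zeta_i)\right],\qquad\psi(t):=\frac{t^2}2-2t+2\arctan t.
$$
Then $\psi'(t)=t(t-1)^2/(1+t^2)$, $\psi\ge0$, $|\psi''|\le3$, and $\psi(1)>1/15$. Hence $\|\nabla^2F\|\le7$ and $0\le F(\zeta)\le\frac72\|\zeta\|^2$. We claim that every $\zeta$ satisfies
\begin{equation}\label{eq:alt}
\|\nabla F(\zeta)\|\ge\frac{\|\zeta\|}4\qquad\text{or}\qquad\Big(\|\zeta\|^2<8n\ \text{ and }\ \|\nabla F(\zeta)\|>\frac1{800}\Big).
\end{equation}
We have $\dotp{\nabla F(\zeta),\zeta}\ge\sum_i\zeta_i\psi'(\zeta_i)$. Moreover $t\psi'(t)\ge t^2/2$ for $t\le1/4$, and $t\psi'(t)\ge t^2/2-2$ for all $t$. So the first alternative holds if $\|\zeta\|^2\ge8n$ or if all $\zeta_i<1/4$.

In the remaining case, let $j$ be the first index with $\zeta_j\ge1/4$, and suppose that $\|\nabla F(\zeta)\|\le1/800$. Set $d_i=\zeta_i-\zeta_{i-1}$ for $i\le n$ and $d_{n+1}=0$. Then
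$$
d_{i+1}\ge d_i+\psi'(\zeta_i)-1/800\qquad\text{for }1\le i\le n.
$$
We have $d_j>0$. If $\zeta_j\le1/2$ then $\psi'(\zeta_j)\ge1/10$, and otherwise $d_j>1/4$. In both cases $d_{j+1}\ge1/10-1/800$. Now suppose that $d_i\ge1/20$ for all $j<i\le k$, where $k\le n$. At most $35$ of these indices have $\zeta_i<2$. They satisfy $\psi'(\zeta_i)\ge0$, and the others satisfy $\psi'(\zeta_i)\ge2/5$. Hence $d_{k+1}\ge1/10-36/800>1/20$. By induction $d_{n+1}\ge1/20$, a contradiction. This proves~\eqref{eq:alt}.

Let $\sigma^2=15\varepsilon/T$. For a matrix $Q$ with orthonormal columns $q_1,\dots,q_n$, define
$$
c(x):=\sigma^2F(\mathbf 1+Q^Tx/\sigma),\qquad x_\star:=-\sigma Q\mathbf 1.
$$
Item 1 is immediate. For Item 2, note that $\cZ_\ast=\{0\}$ and that $c\le1$ on the ball. When $c(x)>0$, the equation $\nabla c(x)w=c(x)$ has a solution of norm $c(x)/\|\nabla c(x)\|$. Under the first alternative of~\eqref{eq:alt}, this norm is at most $\sqrt{56c(x)}\le8c(x)^\alpha$. Under the second, $c(x)\le28n\sigma^2=840\varepsilon$, and the norm is at most
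$$
\frac{800c(x)}\sigma\le800\,(840\varepsilon)^{1-\alpha}\sqrt{\frac{T}{15\varepsilon}}\;c(x)^\alpha\le2\cdot10^5c(x)^\alpha.
$$

It remains to choose $Q$. Let $x_0,\dots,x_{T-1}$ be the queries. We arrange that $q_j\perp x_t$ whenever $t<j$ and $t\le T$. Then $\zeta=\mathbf 1+Q^Tx_t/\sigma$ has $\zeta_j=1$ for $j>t$, so $\partial_jF(\zeta)=0$ for $j>t+1$. The answer at $x_t$ therefore depends only on $q_1,\dots,q_{t+1}$. Thus we may choose $q_{t+1}$ after seeing $x_t$, and the last $T$ columns after seeing $x_T$. At $x_T$ the last $T$ coordinates of $\zeta$ equal $1$, so $c(x_T)\ge\sigma^2T\psi(1)>\varepsilon$.
\end{proof}

\subsection{Nongeneric minimizers}

Call two problems with the same mapping $c$ \emph{congruent} if they differ by isometries of $\RR^d$ and $\RR^m$ that commute with $c$. The radius in Theorem~\ref{thm:main}, like the one in~\cite{DJ}, is the same for congruent problems. The next result shows that no guarantee of this form holds at all minimizers, even with unlimited computation.

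\begin{thm}\label{thm:lowerh}
For every $T\ge1$ there are a quadratic mapping $c$ and a family of mutually congruent problems with the following properties. Each has $h$ convex and $h^\ast=0$, and satisfies Assumptions~\ref{as:sharp} and~\ref{as:b} at a distinguished minimizer $x_\star$ with $\kappa\le8$. For every $\delta>0$ and every deterministic method that knows $c$, starts at $x_0=0$, and makes $T$ oracle calls, some problem in the family has
$$
\|x_0-x_\star\|\le\delta\qquad\text{and}\qquad f(x_T)\ge f(x_0)/2>0,
$$
where $x_T$ is the output of the method.
\end{thm}
\begin{proof}
Let $n=2T+2$. For $(u,a,b)\in\RR^n\times\RR\times\RR^{n-1}$, define
$$
c(u,a,b):=\left(u,\ a^2+\|b\|^2,\ (a^2-\|b\|^2,\,2ab)\right).
$$
The image is $\{(u,\tau,p)\in\RR^n\times\RR\times\RR^n\colon\|p\|=\tau\}$. Given $u_\star\in\RR^n$, orthonormal vectors $e_1,\dots,e_{T+1}\in\RR^n$, and a unit vector $\omega\in\RR^n$ with first coordinate zero, set
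$$
\phi(u):=\max_j|\dotp{e_j,u-u_\star}|,\qquad\gamma(p):=\min_{\lambda\ge0}\{\lambda+2\|p-\lambda\omega\|\},
$$
$$
h(u,\tau,p):=\max\{0,\ \gamma(p)-\tau,\ \phi(u)-\tau\}.
$$
The function $h$ is convex and $\sqrt5$-Lipschitz, and $x_\star=(u_\star,0,0)$ is a minimizer. Any two of these problems are congruent, through a rigid motion of $u$ and an orthogonal transformation of $b$.

To check sharpness, let $z=(u,\tau,p)$ be in the image and let $\lambda$ attain $\gamma(p)$. Since $\tau=\|p\|$,
$$
|\lambda-\tau|\le\|p-\lambda\omega\|\le\gamma(p)-\tau\le h(z),
$$
and so $\|p-\tau\omega\|\le2h(z)$. Let $\tau'=\max\{\tau,\phi(u)\}\le\tau+h(z)$. The point $(u,\tau',\tau'\omega)$ is a zero of $h$ within distance $\sqrt{10}\,h(z)$ of $z$, and it lies in $c(U)$ when $z$ is near $z_\star$. Hence we may take $\kappa=\sqrt{50}<8$.

Let $(u_t,\tau_t,p_t)$, $t<T$, be the queries, and write $c(x_T)=(u_T,\tau_T,p_T)$. We take $u_\star=\sigma\sum_je_j$ with $\sigma=\delta/\sqrt{T+1}$. We choose $e_{t+1}$ after seeing $u_t$, orthogonal to $u_0,\dots,u_t$. We choose $\omega$ last, orthogonal to $p_0,\dots,p_T$. Then for every $t\le T$,
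$$
\phi(u_t)=\max_{j\le t+1}|\dotp{e_j,u_t}-\sigma|\ge\sigma\qquad\text{and}\qquad\gamma(p_t)=2\|p_t\|.
$$
At these points $\phi$ has a subgradient $\pm e_j$ with $j\le t+1$, and $\gamma$ has the subgradient $2p_t/\|p_t\|$ (or $0$ if $p_t=0$). Thus each query can be answered using only the vectors already chosen. Finally $\|x_\star\|=\delta$ and $f(0)=\sigma$, while $f(x_T)\ge\max\{\tau_T,\sigma-\tau_T\}\ge\sigma/2$.
\end{proof}

\section{Illustration on low-rank tensor sensing}\label{sec:tensor}

The tensor sensing problem of~\cite{DJ} has the form
$$
h(M)=\|\mathcal A(M)-b\|_1,\qquad c(X)=\sum_{i=1}^rx_i^{\otimes n},
$$
where $\mathcal A$ is linear and $x_i$ is the $i$th column of $X\in\RR^{d\times r}$. Assume that $h(M)-h(M_\star)\ge\muh\|M-M_\star\|$ on the image of $c$. This is a property of the measurements, which we do not address. Corollary~\ref{cor:main} then gives the oracle complexity $O(\kappa^2\log(1/\varepsilon))$ near \emph{every} factorization $X_\star$ of $M_\star$, including degenerate and overparameterized ones. The same argument applies to asymmetric tensor formats and deep matrix products, since all of these mappings are polynomial.

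Such problems lie outside the earlier theory. Suppose that $X_\star$ has a zero column and that a unit vector $u$ is orthogonal to all of its columns. Replace the zero column by $tu$ with $t>0$. Then $e=t^nu^{\otimes n}$ and $\|\nabla c(X)^Tu^{\otimes n}\|=nt^{n-1}$. Any $w$ as in Assumption~\ref{as:align} has $\|w\|\ge(1-\eta)t/n$, which forces $\alpha\le1/n$. So both constant rank and weak alignment fail when $n\ge3$.

Although the rate does not depend on the parameterization, the exponent $\alpha$ does, and one can sometimes improve it. For even $n$, consider the $2$-homogeneous parameterization used in~\cite{GRWZ}:
$$
\tilde c(X):=\sum_{i=1}^r\Phi(x_i),\qquad\Phi(u):=\|u\|^{2-n}u^{\otimes n},\qquad\Phi(0):=0.
$$
It has the same image as $c$, and its Jacobian is Lipschitz.

\begin{prop}\label{prop:tensor}
Let $n\ge4$ be even, and let $M_\star=\sum_{j=1}^k\Phi(b_j)$ with $b_1,\dots,b_k$ linearly independent and $1\le k\le r$. If $\cZ_\ast=\{M_\star\}$, then $\tilde c$ satisfies Assumption~\ref{as:align} with $\alpha=1/2$ at every $X_\star$ with $\tilde c(X_\star)=M_\star$.
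\end{prop}

The proof is in Appendix~\ref{app:tensor}. With this parameterization and the tuned rule, \cgnp{} converges linearly with a bounded number of linear solves per iteration, for any amount of overparameterization.

\appendix

\section{Alignment of the homogeneous tensor mapping}\label{app:tensor}

\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
We use the identities $\Phi(tu)=t^2\Phi(u)$, $\nabla\Phi(tu)=t\nabla\Phi(u)$, and $\nabla\Phi(u)u=2\Phi(u)$. By homogeneity, the second derivatives of $\Phi$ are bounded and the third derivatives are $O(1/\|u\|)$. Let $E=\tilde c(X)-M_\star$ and $a=\|E\|$. Write $x_i=\hat x_i+d_i$, where $\hat x_i=t_ib_{j(i)}$ is a nearest point to $x_i$ in $\mathcal L:=\bigcup_j\RR b_j$. In particular $d_i\perp b_{j(i)}$.

We first bound the $d_i$ with a dual certificate, a device familiar from sparse optimization over measures~\cite{Chizat}. Let $\zeta_1,\dots,\zeta_d$ be the coordinates of $u$ in a basis extending $b_1,\dots,b_k$. Since $n$ is even, there is a tensor $P$ with
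$$
\dotp{P,u^{\otimes n}}=\|u\|^{n-4}\Big[\Big(\sum_{l\le d}\zeta_l^2\Big)^2-\sum_{j\le k}\zeta_j^4\Big].
$$
Let $l$ maximize $|\zeta_l|$. The bracket is at least $\zeta_l^2\sum_{l'\ne l}\zeta_{l'}^2$, and it is at least $\zeta_l^4$ if $l>k$. Hence $\dotp{P,\Phi(u)}$ is at least a positive constant times $\dist(u,\mathcal L)^2$. As $\dotp{P,M_\star}=0$, we obtain $\sum_i\|d_i\|^2=O(a)$.

Next, the linear map $\mathcal J(\gamma_1,\dots,\gamma_k):=\sum_j\nabla\Phi(b_j)\gamma_j$ is injective. Indeed, viewed as a form in $y$, the tensor $\nabla\Phi(b_j)\gamma_j$ is $\dotp{b_j,y}^{n-1}\dotp{\gamma_j',y}$, where $\gamma_j\mapsto\gamma_j'$ is linear and invertible. In linear coordinates with $y_j=\dotp{b_j,y}$ for $j\le k$, the monomials $y_j^{n-1}y_l$ are all distinct.

Fix $\tau\in(0,1)$, and write $O_\tau$ for bounds whose constants may depend on $\tau$. Let $I=\{i\colon\|d_i\|<\tau\|\hat x_i\|\}$, so that $\|x_i\|\le2\|d_i\|/\tau$ for $i\notin I$. With $I_j=\{i\in I\colon j(i)=j\}$, define
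$$
m_j:=\sum_{i\in I_j}t_i^2-1,\qquad\beta_j:=\sum_{i\in I_j}t_id_i,\qquad A:=\sum_jm_j\Phi(b_j),\qquad B:=\sum_j\nabla\Phi(b_j)\beta_j.
$$
A first-order expansion gives $E=A+B+O_\tau(a)$, so $A+B=O_\tau(a)$. Since $A+B=\mathcal J((m_jb_j/2+\beta_j)_j)$ and $\beta_j\perp b_j$, injectivity shows that $m_j$ and $\beta_j$ are $O_\tau(a)$.

Let $W$ have columns $w_i=d_i/2$ for $i\in I$ and $w_i=x_i/2$ for $i\notin I$. Then $\|W\|=O_\tau(\sqrt a)$. For $i\notin I$ we have $\Phi(x_i)=\nabla\Phi(x_i)w_i$. For $i\in I$, the trapezoid rule gives
$$
\Phi(x_i)-\nabla\Phi(x_i)w_i=\Phi(\hat x_i)+\tfrac12\nabla\Phi(\hat x_i)d_i+O(\tau\|d_i\|^2).
$$
Summing over $i$, and setting $\gamma_j:=(m_jb_j+\beta_j)/2=O_\tau(a)$, we obtain
$$
E-\nabla\tilde c(X)W=A+\tfrac12B+O(\tau a)=\mathcal J(\gamma_1,\dots,\gamma_k)+O(\tau a).
$$
For small $a$ we have $m_j\ge-1/2$, so each $I_j$ contains an index $i$ with $t_i^2\ge1/(2r)$. Add $\gamma_j/t_i$ to that column of $W$. Since $\nabla\Phi(x_i)\gamma_j/t_i=\nabla\Phi(b_j)\gamma_j+O_\tau(a^{3/2})$, the residual becomes $O(\tau a)+O_\tau(a^{3/2})$, and still $\|W\|=O_\tau(\sqrt a)$. Taking $\tau$ small and then $a$ small makes the residual at most $\eta a$.
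\end{proof}

\end{document}
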